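\documentclass[letterpaper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\ins}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The Lifetime of a Condensate Trapped by Quantum Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the decay law of an interacting condensate in a spherical quantum reflection trap from the Gross-Pitaevskii equation, with an error bound that holds for any fixed number of lifetimes. During this time a condensate prepared near the hard-wall ground state does not collapse, and it loses atoms at a rate fixed by its energy and chemical potential. The error in the surviving fraction is $O(\ln\sigma/\sigma)$, where $\sigma$ is the trap radius in units of the threshold length of the wall. The law holds for every repulsive coupling, for attractive coupling until the ground state ceases to exist, and for slow Feshbach ramps. We determine the best decay rate that such ramps can approach. It is less than half that of the ideal gas.
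\end{abstract}
\maketitle

\section{Introduction}

Slow Bose-Einstein condensates bounce off solid surfaces although the atom-surface force is attractive \cite{Pas}. A cavity can therefore hold cold atoms without a confining field \cite{JF}. Jurisch and Rost \cite{JR} added the particle interaction to this trap and propagated one initial wave-packet numerically. They found that attraction improves the storage, with up to $52\%$ of the atoms left after one scaled time unit, until the packet collapses at the coupling $\gamma_c=-0.627$. They later proposed an approximate description of the early decay for repulsive coupling \cite{JR2}.

The standard theory of leaking condensates was developed for tunnelling. It assumes that the gas stays in its instantaneous resonance state, so that the atom number obeys a closed rate equation \cite{SP,CHM}. As far as we know, this assumption has not been proved for a trap that empties while the nonlinearity is of order one. Adiabatic theorems for the Gross-Pitaevskii equation concern bound states: of small mass in \cite{GG}, and of arbitrary mass, for repulsive coupling in a confining potential, in the recent work of Bachmann and Schraven \cite{BS}. Their energy argument requires that there be no spectrum below the state. In the quantum reflection trap the state lies high in a continuum, and for attractive coupling the energy is not even bounded below.

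Here we prove the rate equation for the model of \cite{JR}, for both signs of the coupling and over the time in which the trap empties, and we use it to optimize the storage. The form of the rate can be guessed by giving the wall a complex scattering length, as is customary for single atoms \cite{Cre}. Our contribution is the proof that the nonlinear dynamics follows it. We combine the Lyapunov method for ground states \cite{Wei} with smoothing estimates in the sense of Kato \cite{Kat}, which limit the energy that the condensate can gain by emitting atoms into the continuum below it.

\section{The Model and its Hard-Wall States}

Let $L$ be the radius of the trap and $\beta_4$ the threshold length of the wall. For $\mathcal N_0$ atoms of mass $M$ and scattering length $a_{\rm int}$, put $x=r/L$, $\tau=\hbar t/(2ML^2)$, $\sigma=L/\beta_4$ and $\gamma=2\mathcal N_0a_{\rm int}/L$. The s-wave equation of \cite{JR} is
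\begin{equation}
i\dot\psi=H\psi+N(\psi),\qquad H=-\partial_x^2-\sigma^2\mathbf 1_{x>1},\qquad N(\psi)=\gamma\frac{|\psi|^2\psi}{x^2},
\label{GP}
\end{equation}
on $x>0$, with $\psi(0,\tau)=0$ and $\|\psi\|=1$. The interaction acts on both sides of the step. The observable is the surviving density $\rho_{\rm S}(\tau)=\int_0^1|\psi|^2dx$.

We write $\langle f,h\rangle=\int\bar fh\,dx$. The subscripts ``in'' and ``out'' restrict integrals to $x<1$ and $x>1$, and $\|\cdot\|_{H^1}$ always refers to $(0,1)$. Equation (\ref{GP}) is a radial cubic equation in three dimensions with a bounded potential. It is locally well posed for finite energy, it preserves $H^2$ regularity, and a solution continues as long as $\|\psi'\|$ stays bounded \cite{Caz}. By collapse we mean that $\|\psi'\|$ diverges in finite time.

The decay will be expressed through the nodeless states of the closed sphere,
\begin{equation}
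-\varphi''+g\frac{\varphi^3}{x^2}=\mu\varphi,\qquad \varphi(0)=\varphi(1)=0,\qquad \varphi>0,\qquad \|\varphi\|=1 .
\label{stat}
\end{equation}
Their energy per atom is $e=\|\varphi'\|^2+\frac g2\int\varphi^4/x^2$. The linearized operators, with Dirichlet conditions, are
\[
L_-=-\partial_x^2-\mu+g\varphi^2/x^2,\qquad L_+=-\partial_x^2-\mu+3g\varphi^2/x^2 .
\]
There is a number $\gamma_*<0$ such that Eq.~(\ref{stat}) is solvable exactly for $g\ge\gamma_*$ \cite{NTV}. We need the following auxiliary fact, whose attractive part is the behaviour expected in \cite{NTV}. A proof is included in Sec.~\ref{branch} to keep the paper self-contained.

\begin{lemma}\label{L1}
For $g>\gamma_*$ there is a smooth branch of solutions $\varphi_g$, with $\varphi_0=\sqrt2\sin\pi x$, along which $\mu(g)$ increases. On it, $L_+$ is positive definite on the orthogonal complement of $\varphi_g$, and $L_-\ge0$ with kernel spanned by $\varphi_g$.
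\end{lemma}

We call $\varphi_g$ the ground state. Multiplying Eq.~(\ref{stat}) by $x\varphi'$ and integrating gives $\varphi'(1)^2=e+\mu$ for every solution. We define
\begin{equation}
\Gamma(g)=2\varphi_g'(1)^2=2\,[e(g)+\mu(g)] .
\label{Gamma}
\end{equation}
Differentiation of Eq.~(\ref{stat}) gives $e'(g)=\frac12\int\varphi^4/x^2>0$ and $e''(g)=-2\langle\partial_g\varphi,L_+\partial_g\varphi\rangle\le0$. Hence $\Gamma$ is strictly increasing. Moreover $\mu=e+ge'$, and concavity implies $ge'\le e-\pi^2$. Therefore
\begin{equation}
\Gamma(g)\le6e(g)-2\pi^2\le4\pi^2+q_0g,\qquad q_0=12\int_0^1\frac{\sin^4\pi x}{x^2}\,dx\approx25.3 .
\label{upper}
\end{equation}

\section{Decay with particle interaction}

The trap empties on the time scale $\tau\sim\sigma$. We introduce
\[
\ep=1/\sigma,\qquad s=\ep\tau,\qquad \lambda=(\ep\ln\sigma)^{1/2},
\]
and allow the coupling to be a smooth function $\gamma(s)$.

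\begin{theorem}\label{T}
Fix $S,A>0$ and $\gamma(s)$. Suppose that the solution of
\begin{equation}
\frac{d\rho}{ds}=-\Gamma(g)\,\rho,\qquad g(s)=\gamma(s)\rho(s),\qquad\rho(0)=1,
\label{law}
\end{equation}
satisfies $g(s)>\gamma_*$ on $[0,S]$. Then there are constants $C$ and $\sigma_0$ with the following property. Let $\sigma\ge\sigma_0$, and let the initial state $\psi_0\in H^1_0(0,1)$ be normalized, with $\|\psi_0-\varphi_{\gamma(0)}\|_{H^1}\le A\lambda$. Then the solution of Eq.~(\ref{GP}) does not collapse for $0\le\tau\le S\sigma$, and on this interval
\begin{equation}
\big|\rho_{\rm S}(\tau)-\rho(\tau/\sigma)\big|\le C\,\frac{\ln\sigma}{\sigma},\qquad
\min_\theta\big\|\psi-e^{-i\theta}\sqrt\rho\,\varphi_g\big\|_{H^1}\le C\lambda .
\label{main}
\end{equation}
\end{theorem}

For constant $\gamma>\gamma_*$ the hypothesis holds for every $S$, because $g$ moves towards zero. In physical units Eq.~(\ref{law}) reads
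\[
\frac{d\mathcal N}{dt}=-\frac{2\beta_4}{\hbar L}\,(E+\mu\mathcal N),
\]
with $E$ and $\mu$ the total energy and chemical potential of $\mathcal N$ atoms in the closed sphere. We first draw the consequences, and give the proof in Sec.~\ref{proof}.

\subsection{Decay with repulsive interaction}

The Cauchy-Schwarz inequality gives $\int\varphi^4/x^2\ge3$. For $g\ge0$ it follows that $\Gamma=4\|\varphi'\|^2+3g\int\varphi^4/x^2\ge4\pi^2+9g$. Together with Eq.~(\ref{upper}), this encloses the decay curve for every constant $\gamma\ge0$:
\begin{equation}
\rho_{q_0}\le\rho\le\rho_9,\qquad
\rho_q(s)=\Big[e^{4\pi^2s}+\frac{q\gamma}{4\pi^2}\big(e^{4\pi^2s}-1\big)\Big]^{-1}.
\end{equation}
At $\gamma=0$ we recover the linear rate $4\pi^2/\sigma$ of the lowest mode \cite{JF}. Trial functions approaching $\sqrt3\,x$ show that $e/g\to3/2$ as $g\to\infty$, so $\Gamma/g\to9$ by Eq.~(\ref{upper}). Thus a strongly repulsive gas decays algebraically: $\rho\to1/(1+9\gamma s)$ as $\gamma\to\infty$ at fixed $\gamma s$.

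\subsection{Decay with attractive interaction}

A constant coupling $\gamma_*<\gamma<0$ lowers the rate only temporarily, since $g$ tends to zero as atoms leave. Integration of Eq.~(\ref{law}) shows that the total gain over the ideal gas is a finite factor,
\[
\lim_{s\to\infty}e^{4\pi^2s}\rho(s)=\exp\int_\gamma^0\Big(\frac{4\pi^2}{\Gamma(g)}-1\Big)\frac{dg}{|g|}.
\]
A ramp changes the exponent itself. For any fixed $g\in(\gamma_*,0)$,
\begin{equation}
\gamma(s)=g\,e^{\Gamma(g)s}\qquad\text{gives}\qquad\rho(s)=e^{-\Gamma(g)s}.
\label{ramp}
\end{equation}
The bare coupling then passes far beyond $\gamma_*$ without causing collapse. Let $\Gamma_*=\lim_{g\downarrow\gamma_*}\Gamma(g)$. Since $\Gamma$ increases, every ramp covered by Theorem \ref{T} obeys
\begin{equation}
\rho(s)\le e^{-\Gamma_*s},
\label{opt}
\end{equation}
and Eq.~(\ref{ramp}) approaches this bound as $g\downarrow\gamma_*$.

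Both $\gamma_*$ and $\Gamma_*$ can be bounded by tabulated constants. At $\mu=0$, Eq.~(\ref{stat}) is solved by $\sqrt{|g|}\,\varphi=\xi_1x\,\Theta(\xi_1x)$, where $\Theta$ is the Lane-Emden function of index three and $\xi_1$ its first zero. The standard values \cite{ST} are $\xi_1=6.897$, $\xi_1^2|\Theta'(\xi_1)|=2.018$ and $\int_0^{\xi_1}\xi^2\Theta^2d\xi=4.327$. This state therefore has $|g|=4.327/6.897>0.627$ and $e=\varphi'(1)^2=2.018^2/|g|<6.5$.

Along the entire curve of solutions of Eq.~(\ref{stat}), $e$ increases wherever $g$ does, and $g$ has a single turning point at $\gamma_*$ (Sec.~\ref{branch}). So $e$ is smallest there. With Eq.~(\ref{upper}) we obtain
\begin{equation}
\gamma_*<-0.627,\qquad \Gamma_*<39-2\pi^2<19.3<\tfrac12\Gamma(0).
\label{numbers}
\end{equation}
A suitable ramp thus more than doubles the lifetime. Table \ref{tab} indicates the size of the gain.

\begin{table}[h]
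\begin{tabular}{l||cccc}
\hline\hline
$\sigma$ & 20 & 30 & 40 & 50\\ \hline
best value in \cite{JR} (exponential packet, $\gamma=-0.62$) & 0.21 & 0.35 & 0.45 & 0.52\\
ideal gas in the ground state, $e^{-4\pi^2/\sigma}$ & 0.14 & 0.27 & 0.37 & 0.45\\
ramp (\ref{ramp}) with $\Gamma(g)=19.3$ & 0.38 & 0.53 & 0.62 & 0.68\\
\hline\hline
\end{tabular}
\caption{Surviving density at $\tau=1$. The last two rows are the leading-order values $\rho(1/\sigma)$. The constants in Theorem \ref{T} are not explicit, so the entries carry no certified error at these $\sigma$.}
\label{tab}
\end{table}

\subsection{Collapse and the critical coupling}

By Eq.~(\ref{numbers}), Theorem \ref{T} covers every coupling reported as stable in \cite{JR}. It cannot be extended below $\gamma_*$, where there is no nodeless state to follow. We do not identify $\gamma_*$ with the numerical $\gamma_c$, which belongs to a different initial state.

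Some condition on the initial state is unavoidable. For constant $\gamma$ and total energy $E$, the virial identity and $|\psi(1)|^2\le\|\psi'\|$ give
\[
\frac{d^2}{d\tau^2}\|x\psi\|^2=12E+12\sigma^2\|\psi\|_\out^2-4\|\psi'\|^2+4\sigma^2|\psi(1)|^2\le12E+12\sigma^2+\sigma^4 .
\]
For any $\gamma<0$, compressing a packet drives $E$ to $-\infty$. By Glassey's argument \cite{Gla}, sufficiently narrow packets collapse. Hence no negative collapse threshold is common to all initial states.

\section{Stability analysis}\label{proof}

We first prove Lemma \ref{L1} and collect linear estimates for the step. We then construct an approximate solution, bound the deviation from it, and finally sharpen the bound on $\rho_{\rm S}$.

\subsection{The hard-wall branch}\label{branch}

The symbols introduced in this subsection are local to it. A positive solution is the lowest eigenfunction of $L_-$, which gives the claim on $L_-$. Wherever $L_+$ is positive on $\varphi^\perp$, the implicit function theorem continues the solution smoothly in $g$; this includes $g=0$.

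For $g\ge0$ we take the unique positive minimizer of the energy. Then $L_+\ge L_-$, and $L_+>0$ if $g>0$. The function $U=\sqrt g\,\varphi_g$ obeys $L_+\partial_gU=\mu'(g)U$ and $\langle U,\partial_gU\rangle=1/2$. Hence $\mu'(g)>0$.

For $g<0$, the function $U=\sqrt{|g|}\,\varphi$ solves $-U''-u^2U=\mu U$ with $u=U/x$, and $m=\|U\|^2=|g|$. We use the following known facts (see \cite{NTV} and the references there). A positive solution exists exactly for $\mu<\pi^2$ and is unique. It has $u'<0$. The operator $L_+$ has one negative eigenvalue and no kernel. Finally, $m(\mu)\to0$ as $\mu\to\pi^2$ and as $\mu\to-\infty$.

It suffices to show that $m'(\mu)=0$ implies $m''(\mu)<0$. Then $m$ has a single critical point $\mu_*$, with $\gamma_*=-m(\mu_*)$. On $(\mu_*,\pi^2)$ we have $\langle U,L_+^{-1}U\rangle=m'/2<0$, which makes $L_+$ positive on $U^\perp$.

Put $h=\partial_\mu\ln U$, $p=xU'/U$, $J=U^2h'$ and $K=-U^2p'$. The relations $L_+(Uh)=U$ and $L_+(Up)=2\mu U$ become
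\[
J'=-U^2(1+2u^2h),\qquad K'=2U^2(\mu+u^2p),
\]
with $J(0)=K(0)=J(1)=0$ and $K(1)=U'(1)^2$. The function $y=U(p-2\mu h)$ solves $L_+y=0$, with $y(0)=0$ and $y(1)<0$. By Sturm's theorem it changes sign exactly once, at some $x_1$.

Define $P=K+2\mu J$, $W=hK+pJ$ and $B=P+2u^2W$. They vanish at $x=0$ and satisfy
\[
P'=2u^2Uy,\qquad W'=-Uy,\qquad B'=2(u^2)'W,\qquad J'K-JK'=-U^2B .
\]
Thus $W<0$ on $(0,x_1]$, and $W$ changes sign at most once. Each of $P$ and $B$ first increases and then possibly decreases, ending at $K(1)>0$. Both are therefore positive.

It follows that the vector $(K,J)$ turns clockwise within the half-plane $P>0$ and ends on the positive $K$-axis. Near $x=0$ we have $K>0$, since $u'<0$ forces $\mu+u(0)^2>0$. Hence $J,K>0$ on $(0,1)$ and $J/K$ decreases. In other words, $h$ is an increasing concave function of $-p$.

Differentiating twice in $\mu$ gives $L_+\partial_\mu^2U=2Uh+6u^2Uh^2$, whence
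\[
m'=2\int U^2h,\qquad m''=6\int U^2h^2(1+2u^2h)=12\int hh'J .
\]
Suppose $m'=0$. Then $h$ has a single zero $x_0$. Let $c=J(x_0)/K(x_0)$ and $p_0=p(x_0)$. If $p_0\ge0$, then $y(x_0)\ge0$, so $x_0\le x_1$ and $p_0J(x_0)=W(x_0)<0$, a contradiction. So $p_0<0$.

Now integrate $(xh'J)'=h'J-2ph'J+2xh'J'$. Using $\int U^2h=0$, $(xU^2)'=U^2(1+2p)$ and $(xU^2u^2)'=U^2u^2(4p-1)$, we get $\int ph'J=-2\int phJ'$. A further integration by parts gives $\int ph'J=2\int hh'K$. Monotonicity of $J/K$ gives $hJ\le c\,hK$, and concavity gives $h\le c(p_0-p)$. Applying the first bound twice and the second once,
\[
3\int hh'J\le2c\int hh'K+c\int(p_0-p)h'J=cp_0\int h'J<0 .
\]
This proves Lemma \ref{L1}.

\subsection{Linear estimates for the step}

From now on $\sigma$ is large, and all constants are independent of $\sigma$ and of $T\le S\sigma$. Let $H_-=\max(-H,0)$, so that $|H|=H+2H_-$, and define
\[
\|z\|_X^2=\langle z,(1+|H|)z\rangle,\qquad \B[z]=\sigma^2|z(1)|^2+|z'(1)|^2 .
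\]

The operator $H$ has a complete set of real continuum eigenfunctions $\eta_k$, $k>0$, with energies $\omega=k^2-\sigma^2$. For $x\ge1$ they have the form $\sqrt{2/\pi}\sin(kx+\delta_k)$. The map $z\mapsto\tilde z(k)=\langle\eta_k,z\rangle$ is unitary, and $k^2\eta_k(1)^2+\eta_k'(1)^2=2k^2/\pi$.

For $\omega=-\kappa^2<0$ the interior solution is proportional to $\sinh\kappa x$, so $|\eta_k'(1)|\ge\kappa|\eta_k(1)|$. It follows that $\sigma^2\eta_k(1)^2\le2k^2/\pi$ for all $k$, and
\begin{equation}
\B[\eta_k]\le\frac4\pi k^2;\qquad
|\eta_k(x)|\le|\eta_k(1)|e^{-\kappa(1-x)},\quad \eta_k(1)^2dk\le\ep\,d\omega\quad(\omega<0,\ x<1).
\label{eig}
\end{equation}

\begin{lemma}\label{L2}
For every $z$ of finite energy,
\begin{gather}
\|z\|_{H^1}\le C\|z\|_X,\qquad \ep\|z'\|\le\|z\|_X\le\|z'\|+2\sigma\|z\|,\label{Xa}\\
\sup_{x\ge1}|z|+\ep\|z'/x\|_\out\le C\lambda\|z\|_X,\label{Xb}\\
\|z\|_X\le C\big(\|z\|+\|z'\|_\ins+\sigma\|z'-i\sigma z\|_\out+\sigma\lambda|z(1)|\big).\label{Xc}
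\end{gather}
\end{lemma}

\noindent\emph{Proof.} Inside the trap $Hz=-z''$, so $\|z\|_{H^2(0,1)}\le C\|(1+|H|)z\|$. Interpolation with $\|z\|_\ins\le\|z\|$ gives the first bound. The rest of Eq.~(\ref{Xa}) follows from $\|z'\|^2=\langle z,Hz\rangle+\sigma^2\|z\|_\out^2$ and $H_-\le\sigma^2$.

For $x\ge1$ we have $|\eta_k|\le1$ and $|\eta_k'|\le k$. Also $\int_0^\infty dk/(1+|\omega|)\le C\lambda^2$. The Cauchy-Schwarz inequality then bounds $|z|$ by $C\lambda\|z\|_X$. It also bounds the derivative of the part of $z$ with $k<2\sigma$ pointwise by $C\sigma\lambda\|z\|_X$. The derivative of the remaining part has norm at most $C\|z\|_X$, since there $k^2\le4\omega/3$. This gives Eq.~(\ref{Xb}).

For Eq.~(\ref{Xc}) put $v={\rm sgn}(H)z$, so that $\|v\|_X=\|z\|_X$. Then
\[
\langle z,|H|z\rangle=\langle z,Hv\rangle=\langle z',v'\rangle_\ins+\langle z'-i\sigma z,v'+i\sigma v\rangle_\out+i\sigma\bar z(1)v(1),
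\]
and we apply Eqs.~(\ref{Xa}) and (\ref{Xb}) to $v$. \hfill$\square$

\medskip
The next lemma shows that sources inside the trap feed the negative energies only at a rate of order $\ep$. Put $\|f\|_*^2=\|f\|_\ins^2+\int_{1/2}^1|f'|^2dx$.

\begin{lemma}\label{L3}
Let $i\dot z=Hz+f+n$ on $[0,T]$, with $f=0$ for $x>1$, and let
\[
\mathcal K=\|z(0)\|_X^2+\Big(\int_0^T\|n\|_Xd\tau\Big)^2+\ep\int_0^T\big(\|z\|_X^2+\|f\|_*^2\big)d\tau .
\]
Then, for every $\delta>0$,
\begin{equation}
\langle z(T),H_-z(T)\rangle\le C\mathcal K,\qquad \ep\int_0^T\B[z]\,d\tau\le\delta\|z(T)\|_X^2+C_\delta\mathcal K .
\label{lin}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Write $z=z_1+z_2$, where $z_2$ is generated by $f$ from zero initial data. Boundary values of these two parts are defined as distributions in $\tau$; the estimates show that they are square integrable. Plancherel's theorem in time and Eq.~(\ref{eig}) give
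\[
\int_{\mathbb R}\B[e^{-iH\tau}v]\,d\tau=2\pi\int_0^\infty\B[\eta_k]\,|\tilde v|^2\frac{dk}{2k}\le C\sigma\|v\|_X^2 .
\]
By Duhamel's formula and Minkowski's inequality, $\sup_\tau\|z_1\|_X^2+\ep\int_0^T\B[z_1]\le C\mathcal K$.

For $z_2$ set $f=0$ after time $T$, and write $\hat f=\int_0^\infty e^{i\omega\tau}f\,d\tau$. Then $|\tilde z_2(k,T)|=|\langle\eta_k,\hat f(\omega)\rangle|$. We also have $\kappa\int_0^1e^{-\kappa(1-x)}|\hat f|\,dx\le C\|\hat f\|_*$. So Eq.~(\ref{eig}) yields
\begin{equation}
\langle z_2(T),H_-z_2(T)\rangle\le\ep\int_{-\sigma^2}^0\Big(\kappa\int_0^1e^{-\kappa(1-x)}|\hat f|\,dx\Big)^2d\omega\le C\ep\int_0^T\|f\|_*^2d\tau .
\label{neg}
\end{equation}
This proves the first bound.

For the second, let $\hat z$ be the transform of $z_2$ at $\im\omega=\Lambda\ep$, with $\Lambda>0$. Inside the trap $\hat z''+\omega\hat z=\hat f$, and $\hat z'(1)=ik\hat z(1)$. Here $k=\sqrt{\sigma^2+\omega}$ and $\nu=\sqrt\omega$ lie in the first quadrant, so $|k+\nu|^2\ge|k|^2+|\nu|^2\ge\sigma^2$. The function $F=\hat z'+i\nu\hat z$ obeys $F'=i\nu F+\hat f$ and $F(1)=i(k+\nu)\hat z(1)$. Since $|e^{i\nu(1-x)}|\le1$,
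\[
\B[\hat z]\le2|F(1)|^2\le2\big(\|F\|_\ins+\|\hat f\|\big)^2 .
\]
Testing the equation with $\hat z$ gives $|\omega|\,\|\hat z\|_\ins^2\le\|\hat z'\|_\ins^2+\ep\B[\hat z]+\|\hat z\|_\ins\|\hat f\|$. For small $\ep$ these two bounds imply $\B[\hat z]\le C(\|\hat z\|_{H^1}^2+\|\hat f\|^2)$, uniformly in $\omega$ and $\Lambda$.

Apply Plancherel's theorem with the weight $e^{-2\Lambda\ep\tau}$, and note that $\|z_2\|_X$ is constant for $\tau\ge T$:
\[
\ep\int_0^T\B[z_2]\,d\tau\le Ce^{2\Lambda S}\ep\int_0^T\big(\|z_2\|_X^2+\|f\|^2\big)d\tau+\frac C\Lambda\|z_2(T)\|_X^2 .
\]
Inserting $z_2=z-z_1$ and taking $\Lambda$ large completes the proof. \hfill$\square$

\medskip
Let $\phi=\sqrt{\rho(s)}\,\varphi_{g(s)}$ and $\mu=\mu(g(s))$, so that $-\phi''+N(\phi)=\mu\phi$. Fix a nonzero $\zeta\ge0$ in $C_c^\infty(0,1)$. For $w=w_1+iw_2$ with real $w_1,w_2$, define
\begin{align*}
\mathcal Q[w]&=\langle w,(|H|-\mu)w\rangle+\gamma\int_0^1\frac{\phi^2}{x^2}\,(3w_1^2+w_2^2)\,dx,\\
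\mathcal P[w]&=\|w\|_\out^2+\langle\phi,w_1\rangle_\ins^2+\langle\zeta,w_2\rangle^2 .
\end{align*}

\begin{lemma}\label{L4}
For large $\sigma$ and all $s\in[0,S]$, $\ \|w\|_X^2\le C_1\mathcal Q[w]+C_2\mathcal P[w]$ with constants $C_1,C_2>0$.
\end{lemma}

\noindent\emph{Proof.} Otherwise there are $\sigma_j\to\infty$, $s_j\to s$ and $w^j$ with $\|w^j\|_X=1$ and $\mathcal Q+j\mathcal P<1/j$. Since $\mathcal Q$ is bounded below, $\mathcal P\to0$. By Eqs.~(\ref{Xa}) and (\ref{Xb}), a subsequence converges weakly in $H^1(0,1)$ and strongly in $L^2$ to some $w\in H_0^1(0,1)$, with $w_1\perp\phi$ and $w_2\perp\zeta$.

For fixed $v\in C_c^\infty(0,1)$, Eq.~(\ref{eig}) gives $\langle v,H_-v\rangle=O(\ep)$, as in Eq.~(\ref{neg}). Thus $\langle v,|H|v\rangle\to\|v'\|^2$. From
\[
|\langle(w^j)',v'\rangle|^2=|\langle w^j,Hv\rangle|^2\le\langle w^j,|H|w^j\rangle\langle v,|H|v\rangle
\]
we conclude that $\liminf\langle w^j,|H|w^j\rangle\ge\|w'\|^2$. Hence $\langle w_1,L_+w_1\rangle+\langle w_2,L_-w_2\rangle\le0$, and Lemma \ref{L1} gives $w=0$. But then $\|w^j\|\to0$ and $\mathcal Q[w^j]\to1$, a contradiction. \hfill$\square$

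\subsection{The reference wave}

By continuous dependence on the data we may assume $\psi_0\in C_c^\infty(0,1)$, which justifies the differentiations below. A constant phase change of size $O(\lambda)$ makes $\langle\zeta,\psi_0\rangle>0$.

\emph{Phase.} Let $\vartheta_0=-\arg\langle\zeta,\psi\rangle-\int_0^\tau\mu\,d\tau'$, taken continuously, and $\vartheta_0=0$ for $\tau\le0$. Let $\vartheta$ be the convolution of $\vartheta_0$ with a smooth probability density supported in $[0,\ell]$, so that $\vartheta$ depends only on the past. The small constant $\ell$ is fixed later. Put $\theta=\int_0^\tau\mu\,d\tau'+\vartheta$.

Let $d(\tau)=\min_\alpha\|\psi-e^{i\alpha}\phi\|_{H^1}$. The quantity $\langle\zeta,-\psi''+N(\psi)-\mu\psi\rangle$ vanishes for $\psi=e^{i\alpha}\phi$. Therefore $|\dot\vartheta_0|\le Cd$ while $d$ is small. As long as $d\le\ep^{1/3}$, the first three derivatives of $\vartheta$ are at most one in modulus for $\sigma\ge\sigma_0(\ell)$. For this reason none of the constants below depends on $\ell$.

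\emph{Profile.} Let $b=\phi'(1)$, and let $\chi$ solve $L_-\chi=\partial_s\phi$ with $\chi(0)=\chi'(0)=0$. Green's identity and Eq.~(\ref{law}) give
\[
b\,\chi(1)=\langle\phi,\partial_s\phi\rangle_\ins=\tfrac12\,d\rho/ds=-b^2 .
\]
So $\chi(1)=-b$. This is where the decay law enters: it makes $\phi+i\ep\chi$ satisfy the outgoing condition $\psi'=i\sigma\psi$ at the wall, to leading order.

Put $a(\tau)=-i\ep\,[b+i\ep\chi'(1)]\,e^{-i\theta}$. Extend $a$ smoothly to $\tau<0$, with $a=0$ for $\tau\le-1$, so that $a$ and its first three derivatives are $O(\ep)$. With $y=x-1$, define
\begin{equation}
\Psi=\begin{cases}e^{-i\theta}\Phi,\qquad \Phi=\phi+i\ep\chi+\ep^2(c_1x+c_3x^3),&x<1,\\[2pt]
e^{i\sigma y}\,a(\tau-\ep y/2),&x>1.\end{cases}
\end{equation}
The coefficients $c_1,c_3$ make $\Psi$ and $\Psi'$ continuous. The mismatches that they remove are $\ep^2\chi'(1)$ and $-\ep e^{i\theta}\dot a/2$. Hence $c_1,c_3$ and their time derivatives are bounded.

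Inside the trap, the equation for $\chi$ gives
\begin{equation}
H\Psi+N(\Psi)-i\dot\Psi=e^{-i\theta}\big[-\dot\vartheta\,\Phi+O(\ep^2)\big],
\label{res}
\end{equation}
where the remainder is estimated in $C^1[0,1]$ and vanishes at $x=0$. Outside,
\[
R=H\Psi-i\dot\Psi=-\tfrac14\ep^2e^{i\sigma y}\,\ddot a(\tau-\ep y/2).
\]
This is $O(\ep^3)$ on an interval of length $O(\sigma^2)$. Thus $\|R\|_\out+\sigma\|R'-i\sigma R\|_\out\le C\ep^2$.

\emph{Deviation.} Let $z=\psi-\Psi$, $w=e^{i\theta}z$ and
\[
Z(T)=\lambda+\sup_{0\le\tau\le T}\|z\|_X .
\]
At $\tau=0$ the exterior part of $z$ has amplitude $O(\ep)$ and length $2\sigma$, so Eq.~(\ref{Xc}) gives $Z(0)\le C\lambda$. We work on the largest interval in $[0,S\sigma]$, starting at zero, on which the solution exists and
\begin{equation}
d\le\ep^{1/3},\qquad\|z\|_X\le\ep^{2/5}.
\label{boot}
\end{equation}
There $d\le CZ$ and $|\vartheta-\vartheta_0|\le C\ell Z$. Since $\im\langle\zeta,e^{i\theta}\psi\rangle=|\langle\zeta,\psi\rangle|\sin(\vartheta-\vartheta_0)$, we have
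\begin{equation}
|\dot\vartheta|\le CZ,\qquad|\langle\zeta,w_2\rangle|\le C(\ell Z+\ep).
\label{phase}
\end{equation}

Define $n=R+N(\psi)$ for $x\ge1$, and continue it inside as $x\,n(1)$. With $D=\lambda\ep^{2/5}$, Eq.~(\ref{Xb}) gives $\sup_{x\ge1}|\psi|\le CD$ and $\|\psi'/x\|_\out\le C\sigma D$. We estimate the contribution of $R$ by Eq.~(\ref{Xc}) and that of $N(\psi)$ by Eq.~(\ref{Xa}):
\begin{equation}
\|n\|+|n(1)|\le C(\ep^2+D^3)\le C\ep^2,\qquad\|n\|_X\le C(\ep^2+\sigma D^3)\le C\ep^{3/2}.
\label{n}
\end{equation}
Then $i\dot z=Hz+f+n$, where $f=0$ outside and
\[
f=e^{-i\theta}\big[N(\Phi+w)-N(\Phi)-\dot\vartheta\,\Phi+r\big]\quad(x<1),\qquad\|r\|_{C^1}\le C\ep^2,\quad r(0)=0 .
\]
By Hardy's inequality and $|\psi|^2\le x\|\psi'\|_\ins^2$, the map $N$ is locally Lipschitz from $H^1$ to the norm $\|\cdot\|_*$. So $\|f\|_*\le CZ$, and Lemma \ref{L3} applies with
\begin{equation}
\mathcal K\le C\lambda^2+C\ep\int_0^TZ^2d\tau .
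\label{K}
\end{equation}
We write $\B=\B[z]$ and $\mathcal I=\ep\int_0^T\B\,d\tau$. In particular, $\mathcal I\le CZ^2\le1$.

\subsection{Energy balance}

Let $\mathbf 1$ be the indicator of $(0,1)$. The equation for $w$ is
\begin{equation}
i\dot w=G-\dot\vartheta\,(w+\mathbf 1\Phi)+\mathbf 1r+e^{i\theta}n,\qquad
G=(H-\mu)w+\mathbf 1\,[N(\Phi+w)-N(\Phi)] .
\label{w}
\end{equation}
Consider the relative energy
\[
\mathcal E=\langle w,(H-\mu)w\rangle+\int_0^1\Big[\gamma\,\frac{|\Phi+w|^4-|\Phi|^4}{2x^2}-2\re\big(\overline{N(\Phi)}\,w\big)\Big]dx .
\]
It has no terms of degree less than two in $w$, and $\dot\mu$, $\dot\gamma$ and $\dot\Phi$ are $O(\ep)$. Hence $\dot{\mathcal E}=2\re\langle G,\dot w\rangle+O(\ep Z^2)$, that is,
\[
\dot{\mathcal E}=-2\dot\vartheta\,\im\langle G,w+\mathbf 1\Phi\rangle+2\im\langle G,\mathbf 1r+e^{i\theta}n\rangle+O(\ep Z^2).
\]
In the first term all nonlinear contributions in $w$ are real and drop out. Green's identity leaves
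\[
\im\langle G,w+\mathbf 1\Phi\rangle=\im\big[\langle w,-\Phi''-\mu\Phi+N(\Phi)\rangle_\ins-\bar w'(1)\Phi(1)+\bar w(1)\Phi'(1)\big].
\]
Both $-\Phi''-\mu\Phi+N(\Phi)$ and $\Phi(1)$ are $O(\ep)$, and $|w(1)|\le\ep\B^{1/2}$. So this expression is $O(\ep Z+\ep\B^{1/2})$.

One integration by parts gives $|\langle G,\mathbf 1r\rangle|\le C\ep^2(Z+\B^{1/2})$. By Eq.~(\ref{n}), $|\langle G,n\rangle|\le CZ\|n\|_X\le C\ep Z^2$. With Eq.~(\ref{phase}) and the continuity equation for $z$ outside, we obtain
\begin{equation}
|\dot{\mathcal E}|+\Big|\frac d{d\tau}\|z\|_\out^2\Big|\le C\ep\,(Z^2+\B).
\label{energy}
\end{equation}

Next let $\Delta=\|\psi\|_\ins^2-\|\Psi\|_\ins^2$. Since $\|\Psi\|_\ins^2=\rho+O(\ep^2)$,
\begin{equation}
\Delta=\rho_{\rm S}-\rho+O(\ep^2)=2\langle\phi,w_1\rangle_\ins+O(Z^2),\qquad\Delta(0)=O(\ep^2).
\label{D}
\end{equation}
The term $\dot\vartheta\Phi$ in Eq.~(\ref{res}) does not change the norm, so $\dot\Delta=-2\im(\bar\psi\psi'-\bar\Psi\Psi')(1)+O(\ep^2)$. Inserting $\Phi(1)=-i\ep b+O(\ep^2)$ and $\Phi'(1)=b+O(\ep)$ gives
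\begin{equation}
\dot\Delta=-2\ep b\,\re(w'+i\sigma w)(1)+O(\ep\B+\ep^2).
\label{Ddot}
\end{equation}
The Cauchy-Schwarz inequality in time yields $\Delta(T)^2\le C(\mathcal I+\ep^2)$.

We now apply Lemma \ref{L4}. Expansion of $\mathcal E$ gives $\mathcal Q[w]=\mathcal E+2\langle z,H_-z\rangle+O(Z^3)$, and $Z^3\le\lambda^2$ by Eq.~(\ref{boot}). The first two terms are controlled by Eqs.~(\ref{energy}), (\ref{lin}) and (\ref{K}). The three terms of $\mathcal P[w]$ are controlled by Eqs.~(\ref{energy}), (\ref{D}) and (\ref{phase}). All these bounds increase with $T$, so
\[
Z(T)^2\le C\Big(\lambda^2+\mathcal I+\ell^2Z(T)^2+\ep\int_0^TZ^2d\tau\Big).
\]
Insert the bound (\ref{lin}) for $\mathcal I$, and fix $\ell$ and $\delta$ so small that the terms containing $Z(T)^2$ can be absorbed on the left. Gronwall's inequality gives
\begin{equation}
Z\le C\lambda,\qquad\mathcal I\le C\lambda^2 .
\label{Z}
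\end{equation}
For large $\sigma$ this strictly improves both conditions (\ref{boot}). Moreover, $\|\psi'\|\le\|\Psi'\|+\sigma\|z\|_X$ stays bounded. The solution therefore exists on all of $[0,S\sigma]$, and $d\le C\lambda$ is the second bound in Eq.~(\ref{main}).

\subsection{The surviving density}

So far we know only that $\Delta=O(\lambda)$. To gain another factor $\lambda$ we show that the linear term in Eq.~(\ref{Ddot}) averages out. Write $w'+i\sigma w=2w'-(w'-i\sigma w)$.

The combination $w'-i\sigma w$ is tested with an incoming wave. Let $\beta(\tau)$ equal $b\,e^{-i\theta}$ times a smooth cutoff which is one for $\tau\le T-1$ and zero for $\tau\ge T$. For $x>1$ put $Y=e^{-i\sigma y}\beta(\tau+\ep y/2)$. Then $Y=0$ at time $T$, $\|Y\|_\out\le C\sigma$ and $\|i\dot Y-HY\|_\out\le C\ep$. Green's identity and Eq.~(\ref{n}) give
\[
i\frac d{d\tau}\langle Y,z\rangle_\out=\bar\beta\,(z'-i\sigma z)(1)+O(\ep).
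\]
At $\tau=0$ we have $|\langle Y,z\rangle_\out|\le C\int_1^\infty|\Psi|\,dx\le C$. Removing the cutoff changes the time integral by at most $C(\int_0^T\B\,d\tau)^{1/2}\le C\sqrt{\ln\sigma}$. Therefore
\begin{equation}
\ep\,\Big|\int_0^Tb\,(w'-i\sigma w)(1)\,d\tau\Big|\le C\lambda^2 .
\label{in}
\end{equation}

The term $w_1'(1)$ is treated by the integration by parts familiar from adiabatic theory; compare the phase estimate in \cite{BS}. Since $L_+$ is positive definite on $\phi^\perp$, there is a real function $v(x,s)$, smooth in $s$, with
\[
v(0)=0,\qquad v(1)=b,\qquad\langle v,\phi\rangle_\ins=0,\qquad L_+v=c(s)\phi .
\]
By Eq.~(\ref{Z}), the real part of Eq.~(\ref{w}) inside the trap reads $-\dot w_2=L_+w_1-\dot\vartheta\phi+O(\lambda^2)$ in $L^2(0,1)$. Testing with $v$ gives
\[
b\,w_1'(1)=\frac d{d\tau}\langle v,w_2\rangle_\ins+c\,\langle\phi,w_1\rangle_\ins+v'(1)w_1(1)+O(\lambda^2).
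\]
Here $|w(1)|\le C\lambda^2$ by Eq.~(\ref{Xb}), and $\langle\phi,w_1\rangle_\ins=\Delta/2+O(\lambda^2)$ by Eq.~(\ref{D}). Inserting this and Eq.~(\ref{in}) into Eq.~(\ref{Ddot}), we find
\[
|\Delta(T)|\le C\lambda^2+C\ep\int_0^T|\Delta|\,d\tau .
\]
Gronwall's inequality gives $|\Delta|\le C\lambda^2=C\ln\sigma/\sigma$. With Eq.~(\ref{D}) this completes the proof of Theorem \ref{T}.

\section{Summary and Conclusion}

A condensate prepared near the ground state of a large quantum reflection trap follows that state as the trap empties. Its surviving density obeys the single rate equation (\ref{law}), with an error $O(\ln\sigma/\sigma)$, for any fixed number of lifetimes. The interaction need not be weak. The law holds for all couplings above $\gamma_*$, a range which contains all those found stable in \cite{JR}.

Strong repulsion makes the decay algebraic until the gas has become dilute. Constant attraction improves the late survival only by a finite factor. An exponential Feshbach ramp lowers the decay rate throughout, by more than a factor of two, and it approaches the optimum (\ref{opt}) among slow ramps.

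These statements concern the s-wave mean-field equation with the step model of the wall, and they are asymptotic in $\sigma$. The constants may grow with $S$ and as $g$ approaches $\gamma_*$. Strongly excited initial states, including the exponential packet of \cite{JR}, are not covered. Extending the decay law to such states and to non-spherical perturbations remains open.

\end{document}
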